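# Distribution-Free Bipartiteness Testing Without an Evaluation Oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldreich showed that bipartiteness of a bounded-degree graph can be tested against an unknown vertex distribution in $\widetilde O(\sqrt n)$ queries, where $n$ is the effective support size of the distribution. His tester needs dual access: besides drawing samples, it asks for the probabilities of vertices. He asked what the complexity is when only samples are available.

We answer this question in terms of both natural parameters. In terms of the number of vertices $N$, the complexity is $N^{1/2+o(1)}$ for every sufficiently small fixed distance $\epsilon$. An arbitrary unknown distribution is therefore almost as easy as the uniform one. The tester has one-sided error and draws only $O(1/\epsilon)$ samples. In terms of the effective support size alone, the complexity is $n^{1-\Theta(\epsilon)}$, so dual access gives a nearly quadratic speedup. The main tool is a branching random walk whose transition probabilities are chosen at each vertex by an online learning algorithm.

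## 1 Introduction

Testing bipartiteness is one of the basic problems in sublinear algorithms. Goldreich and Ron [GR99, GR02] showed that it takes $\widetilde\Theta(\sqrt N)$ queries on bounded-degree graphs with $N$ vertices, when all vertices count equally. In the *vertex-distribution-free* (VDF) model of Goldreich [Gol19a], an unknown distribution $D$ determines how much each vertex counts. The tester receives samples from $D$, and the distance to bipartiteness is measured under $D$.

A natural measure of size in this model is the *effective support size* $\mathrm{Ess}_\epsilon(D)$, the least number of vertices that carry mass at least $1-\epsilon$. Goldreich [Gol19b] gave a tester with complexity $\widetilde O(\sqrt n)\cdot\mathrm{poly}(1/\epsilon)$ for $n=\mathrm{Ess}_{\epsilon/5}(D)$. It requires an *evaluation oracle*, which returns $D(v)$ on query $v$.

His tester uses this oracle for two purposes. The first is to estimate $n$. This task was then studied in its own right [Gol19c], and Narayanan and Tětek [NT23] solved it with a constant number of queries. The second is to steer random walks towards the parts of the graph that matter under $D$. Goldreich asked whether the oracle can be dropped.

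> **Open Problem 1.6** from [Gol19b]: What is the query complexity of testing Bipartiteness in the (original) VDF model. In particular, can Bipartite be tested in this model in time $\widetilde O(\sqrt n)\cdot\mathrm{poly}(1/\epsilon)$, where $n$ denotes the $\Omega(\epsilon)$-effective support size of the vertex distribution $D$ used by the tester?

He posed the question also for testers that are told $n$. Our main result is that the square-root bound in the number of vertices survives without the oracle.

**Theorem 1.** *Fix a degree bound $d$ and $\epsilon>0$. Given an upper bound $N$ on the number of vertices, bipartiteness can be tested in the VDF model with one-sided error, using $O(1/\epsilon)$ samples and*
$$N^{1/2+O(\log\log\log N/\log\log N)}$$
*queries.*

The exponent $1/2$ is optimal already for the uniform distribution [GR02]. The same query bound holds for cycle-freeness (Corollary 11). In contrast, the square-root bound in the effective support size fails.

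**Theorem 2.** *There are absolute constants $c_0,C_0>0$ such that the following holds for VDF testers of bipartiteness that are given a number $n\ge \mathrm{Ess}_{\epsilon/10}(D)$.*

1. *For fixed $d\geq 3$ and $\epsilon$, there is a one-sided tester that uses $O(n^{1-c_0\epsilon/\log d})$ samples and queries, whatever the size of the graph.*
2. *For $d=3$, every sufficiently small $\epsilon$ and all large $n$, every tester needs $n^{1-C_0\epsilon}$ samples and queries in total. This holds even with two-sided error, for graphs with at most $n^2$ vertices, and for $D$ uniform on at most $n$ vertices.*

Throughout, $\epsilon$ and $d$ are fixed. The constants in our query bounds are not polynomial in $1/\epsilon$. We do not know whether the factor $N^{o(1)}$ in Theorem 1 can be made polylogarithmic.

### 1.1 Our techniques.

If the graph is far from bipartite under $D$, then it carries a reversible Markov chain $P$ that forgets parity quickly. Collisions between walks of $P$ would reveal an odd cycle. However, we cannot run $P$. It may live on a tiny subgraph, which an ordinary random walk leaves after a few steps.

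We replace the walk by a recursive procedure. At level $j$ and vertex $v$, it returns a random collection of walks from $v$, which we call a batch. To build a batch of the next level, we make $k$ short moves from $v$ and merge batches drawn at their endpoints. We do this only if a collision test shows that these batches barely overlap. This keeps the $\ell_2$ norm of the expected vector of endpoints at most $4^j$, so the expected size of a batch is at most $4^j\sqrt N$.

Suppose that the moves were drawn from $P$. Then either the batches overlap, and we find an odd cycle, or their size grows by a factor of about $k$. Each level multiplies the cost by $O(k\log k)$. For large $k$, the growth must therefore stop by the time the cost reaches $N^{1/2+o(1)}$.

It remains to choose the moves without knowing $P$. We let every vertex run an online learning algorithm *whose rounds are the levels of the recursion*. The chain $P$ supplies one fixed strategy that does well at all levels, on average over the vertices. A learner with small regret does almost as well. Computing the learner's feedback at the current level would be too expensive. Feedback from a constant number of levels below is almost free, and this delay barely affects the regret.

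For Theorem 2, we view the samples as landmarks. With $n^{1-c_0\epsilon/\log d}$ samples, the landmarks are close enough together to outline a subgraph of manageable size, to which we apply Theorem 1. With $n^{1-C_0\epsilon}$ samples, they can be so far apart that the tester cannot follow them around a cycle.

### 1.2 Related work.

For the uniform distribution, Kaufman, Krivelevich and Ron [KKR04] extended the Goldreich–Ron tester to general graphs. Fei and Rubinfeld [FR26] recently reduced its complexity to $O(\sqrt N\log N)$. Czumaj et al. [CGR+14] reduced cycle-freeness to bipartiteness by giving the edges random parities, and Goldreich [Gol19b] adapted this reduction to weighted graphs.

Distribution-free testing of sparse graphs goes back to Halevy and Kushilevitz [HK08], who considered connectivity. Goldreich [Gol19a] and Gishboliner and Shapira [GS19] studied VDF testers with constant query complexity. Elek [Ele19] considered an oracle for ratios of vertex probabilities. For bipartiteness with samples alone, we know of no earlier bound better than the linear one obtained by sampling most of the support. Even testing the support size from samples takes $\Theta(n/(\epsilon\log n))$ samples [FH25, Wan26].

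We use several known tools: Trevisan's bipartiteness inequality [Tre12], estimation of $\ell_2$ norms by collisions [GR00], and the exponential weights algorithm [FS97]. Learning with delayed feedback was studied in [WO02], and placing a learner at each state of a decision process in [EKM09]. Branching walks were used for search in [AV94]. To our knowledge, learning across the levels of a sublinear recursion is new.

## 2 Preliminaries

### 2.1 The testing model.

The graph $G=(V,E)$ has maximum degree at most $d$. A query $(v,i)$ returns the neighbor of $v$ at port $i\in[d]$, if there is one. As in [Gol19a], the tester queries only vertices that it has already seen. An edge $uv$ has weight
$$c(uv)=\frac{D(u)+D(v)}{d},$$
so the total weight is at most $1$. The graph is *$\epsilon$-far* from bipartite, or from cycle-free, if obtaining the property requires deleting edges of weight more than $\epsilon$. This agrees with the distance in [Gol19b] up to a factor of $2$.

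A tester must accept graphs with the property, and reject $\epsilon$-far graphs, with probability at least $2/3$. It is *one-sided* if it never rejects a graph with the property.

It is convenient to allow signs $\sigma:E\to\{\pm1\}$. A coloring $\chi:V\to\{\pm1\}$ *violates* $uv$ if $\chi(u)\chi(v)\ne\sigma(uv)$. The sign of a walk is the product of the signs of its steps, where staying in place has sign $+1$. A coloring with no violations exists if and only if there is no negative cycle. Two walks with the same endpoints and opposite signs contain a negative cycle in their union. Bipartiteness is the case $\sigma\equiv-1$.

### 2.2 A chain that forgets parity.

The following lemma is a form of Trevisan's argument [Tre12].

**Lemma 3.** *Let $c$ be nonnegative edge weights of total at most $1$ on a signed graph. Suppose that every coloring violates weight more than $\epsilon$. Then there is a reversible chain $P$ on a nonempty vertex set $U$, with stationary distribution $\pi$, that moves along edges or stays in place, and such that the operator*
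$$(P_\sigma f)(v)=\sum_{u\in U}P(v,u)\sigma(vu)f(u)$$
*has norm at most $1-\epsilon^2/16$ on $L^2(\pi)$.*

*Proof.* Let $\pi(v)=\sum_u c(uv)$, so $\sum_v\pi(v)\le2$. Start with $U=\{v:\pi(v)>0\}$. Suppose that some nonzero $y\in\{-1,0,1\}^U$ satisfies
$$\sum_{uv\in E(U)}c(uv)\,|y(u)-\sigma(uv)y(v)|\le\frac\epsilon2\sum_{v\in U}\pi(v)|y(v)|. \tag{1}$$
Then color the support of $y$ according to $y$, remove it from $U$, and repeat. If $U$ became empty, we would have a coloring that violates weight at most $\epsilon$. So the process ends with a nonempty $U$ on which (1) fails for all nonzero $y$.

For $f:U\to\mathbb R$, put $\mathcal E(f)=\sum_{uv\in E(U)}c(uv)(f(u)-\sigma(uv)f(v))^2$. Apply the failure of (1) to $y=\operatorname{sgn}(f)\,\mathbb I[f^2>\tau]$ and integrate over $\tau>0$. This gives
$$\frac\epsilon2\|f\|_\pi^2\le\sum_{uv\in E(U)}c(uv)\,|f(u)-\sigma(uv)f(v)|\,(|f(u)|+|f(v)|)\le\sqrt{2\mathcal E(f)}\,\|f\|_\pi .$$
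Hence $\frac{\epsilon^2}{8}\|f\|_\pi^2\le\mathcal E(f)\le2\|f\|_\pi^2$.

Let $P(v,u)=c(uv)/(2\pi(v))$ for distinct $u,v\in U$, and let the chain stay in place otherwise. Then $P_\sigma$ is self-adjoint and $\langle f,(I-P_\sigma)f\rangle_\pi=\mathcal E(f)/2$. Its spectrum therefore lies in $[0,1-\epsilon^2/16]$. Finally, normalize $\pi$ on $U$. ∎

### 2.3 Online learning.

**Fact 4** ([CL06, Theorem 2.2]). *Let $r_0,\dots,r_{J-1}$ be functions on a set of size $M$, with values in an interval of length $b$. For $\theta>0$, let $p_j(\mu)$ be the probability distribution proportional to $\exp(\theta\sum_{i<j}r_i(\mu))$. Then*
$$\sum_{j<J}\mathbb E_{\mu\sim p_j}r_j(\mu)\ge\max_\mu\sum_{j<J}r_j(\mu)-\frac{\ln M}{\theta}-\frac{\theta b^2J}{8}.$$

## 3 Testing in terms of the number of vertices

### 3.1 Thin batches.

A *batch* from $v$ is a nonempty finite multiset $X$ of walks that start at $v$. We write $|X|$ for the number of walks. We also view $X$ as a vector in $\mathbb R^V$, where $X(x)$ counts the walks that end at $x$. Splitting the walks by sign gives $X=X^++X^-$. Norms and inner products of these vectors are Euclidean.

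A random batch $X$ is *$B$-thin* if
$$\big\|\mathbb E[X(x)\,X]\big\|\le B\cdot\mathbb E X(x)\qquad\text{for every }x\in V.$$
This condition prevents collisions from occurring in large clumps. It is preserved by taking mixtures, and by prefixing all the walks with a common walk.

**Lemma 5.** *Let $X$ and $X'$ be independent, and let them be $B$-thin and $B'$-thin, respectively. Then:*

1. *$\mathbb E\langle X,X'\rangle^2\le BB'\,\mathbb E\langle X,X'\rangle$ and $\|\mathbb EX\|\le B$;*
2. *$\mathbb E\langle X,f\rangle^2\le B\|f\|\langle\mathbb EX,f\rangle$ for every nonnegative vector $f$;*
3. *$X+X'$ is $(B+B')$-thin.*

*Proof.* By independence and Cauchy–Schwarz,
$$\mathbb E\langle X,X'\rangle^2=\sum_x\big\langle\mathbb E[X(x)X],\,\mathbb E[X'(x)X']\big\rangle\le BB'\sum_x\mathbb EX(x)\,\mathbb EX'(x).$$
Taking $X'$ to be a copy of $X$ and using Jensen's inequality gives $\|\mathbb EX\|^4\le B^2\|\mathbb EX\|^2$. Part 2 follows from $\mathbb E\langle X,f\rangle^2=\sum_xf(x)\langle\mathbb E[X(x)X],f\rangle$. For part 3, the vector to be bounded is
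$$\mathbb E[X(x)X]+\mathbb EX(x)\,\mathbb EX'+\mathbb EX'(x)\,\mathbb EX+\mathbb E[X'(x)X'].$$
By part 1, its norm is at most $(B+B')(\mathbb EX(x)+\mathbb EX'(x))$. ∎

**Lemma 6** (collision test). *Given $B$ and an integer $k\ge2$, there is a test that uses $t=O(k\log k)$ independent copies of a $B$-thin batch $Y$ and behaves as follows. Except with probability $k^{-2}$, it passes if $\|\mathbb EY\|\le B/k$ and fails if $\|\mathbb EY\|\ge2B/k$.*

*Proof.* Let $\nu=\mathbb EY$, $s=20k$ and $\lambda=s\|\nu\|/B$. Let $S$ and $S'$ be independent sums of $s$ copies of $Y$. The statistic $\langle S,S'\rangle/B^2$ has mean $\lambda^2$. By Lemma 5, its variance is at most
$$B^{-4}\left(s^2\,\mathbb E\langle Y,Y'\rangle^2+2s^3\,\mathbb E\langle Y,\nu\rangle^2\right)\le\lambda^2+2\lambda^3 .$$
The two cases are $\lambda\le20$ and $\lambda\ge40$. By Chebyshev's inequality, comparing the statistic with $800$ errs with probability at most $0.3$ in each case. Take the majority of $O(\log k)$ repetitions. ∎

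### 3.2 The algorithm.

Since $N$ is only an upper bound on $|V|$, we may assume that it is large in terms of $\epsilon$ and $d$. Set
$$L=\lceil\ln N\rceil,\quad k=\lceil L^{1/4}\rceil,\quad\kappa=\ln k,\quad g=\lceil24\kappa/\epsilon^2\rceil,\quad J=\Big\lceil\frac{L}{2(\kappa-3)}\Big\rceil,\quad\theta=L^{-1/8}.$$
The *delay* $w$ is the least integer with $k^w\ge L^8(d+1)^g$. Note that $w=O(1)$.

A *move* is a word in $\{0,1,\dots,d\}^g$. It describes a walk from any vertex, in which the letter $0$ or an empty port means staying in place. A *plan* is a tuple of $k^3$ moves. The number $M$ of plans satisfies $\ln M=L^{3/4+o(1)}$.

We define random batches $X_{j,v}$ for $0\le j\le J$. The batch $X_{0,v}$ consists of the trivial walk at $v$. For a plan $\mu$, we draw $Y_{j,v,\mu}$ by following a uniformly random move of $\mu$ from $v$ to its endpoint $u$, and prefixing this walk to a copy of $X_{j,u}$. Every call uses fresh randomness.

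> **Algorithm 1: draw $X_{j+1,v}$.**
>
> 1. $\mu\leftarrow\mathrm{Choose}_j(v)$.
> 2. Run the collision test on $Y_{j,v,\mu}$ with $B=4^j$.
> 3. $a\leftarrow k$ if the test passes, and $a\leftarrow1$ otherwise.
> 4. Return the union of one new copy of $X_{j,v}$ and $a$ new copies of $Y_{j,v,\mu}$.

To describe $\mathrm{Choose}$, let $\Phi_j(v)=\mathbb E\ln|X_{j,v}|$, and let $\psi(z)$ be $z$ clipped to $[-\kappa,\kappa]$. The *reward* of a plan is
$$r_j(v,\mu)=\kappa\cdot\mathbb P[\text{the test passes on }Y_{j,v,\mu}]+\mathbb E_u\,\psi\big(\Phi_j(u)-\Phi_j(v)\big),$$
where $u$ is the endpoint of a uniformly random move of $\mu$ from $v$. Each reward is a deterministic number in $[-\kappa,2\kappa]$, determined by the laws of the batches of level $j$.

> **Algorithm 2: $\mathrm{Choose}_j(v)$.**
>
> 1. For each $0\le i<j-w$ and each $u$ within distance $g$ of $v$, draw $L^7$ copies of $X_{i,u}$.
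> 2. From these copies, compute estimates $\hat r_i(\mu)$ of $r_i(v,\mu)$ for all plans $\mu$.
> 3. Return $\mu$ with probability proportional to $\exp\big(\theta\sum_{0\le i<j-w}\hat r_i(\mu)\big)$.

In line 2, we estimate $\Phi_i(u)$ by an empirical mean. To estimate the passing probabilities, we form $L^6$ disjoint groups, each containing $t\le L$ copies of $X_{i,u}$ for every $u$. In each group we simulate one run of the test for every plan. All plans share the same copies, so line 2 makes no queries.

> **Algorithm 3: $\mathrm{Search}(v)$.**
>
> 1. Query all ports of all vertices within distance $g$ of $v$.
> 2. For each $j<J$ and each such vertex $u$, draw $2k^6$ copies of $X_{j,u}$.
> 3. Report a negative cycle if the edges seen so far contain one.

### 3.3 Analysis.

We first bound the cost and the thinness of the batches.

**Lemma 7.** *Each $X_{j,v}$ is $4^j$-thin, and $\Phi_J(v)\le L/2+J\ln4$. The procedure $\mathrm{Search}$ makes $N^{1/2+O(\log\kappa/\kappa)}$ queries.*

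*Proof.* The batch $X_{0,v}$ is $1$-thin. For the induction step, put $B=4^j$ and condition on $\mu$. The batch $Y=Y_{j,v,\mu}$ is $B$-thin; let $\nu$ be its mean. The sum $Z$ of the $a$ copies of $Y$ in line 4 satisfies
$$\mathbb EZ(x)=\mathbb E[a]\,\nu(x),\qquad\mathbb E[Z(x)Z]=\mathbb E[a]\,\mathbb E[Y(x)Y]+\mathbb E[a(a-1)]\,\nu(x)\,\nu .$$
We claim that $\mathbb E[a(a-1)]\,\|\nu\|\le2B\,\mathbb E[a]$. If $\|\nu\|\le2B/k$, this follows from $a\le k$. Otherwise the test passes with probability at most $k^{-2}$, so $\mathbb E[a(a-1)]\le1$, while $\|\nu\|\le B$.

Thus $Z$ is $3B$-thin, and the output is $4B$-thin by Lemma 5. Averaging over $\mu$ preserves this. The bound on $\Phi_J$ follows from Jensen's inequality and
$$\mathbb E|X_{J,v}|\le\sqrt N\,\|\mathbb EX_{J,v}\|\le4^J\sqrt N.$$

Let $Q_j$ be the largest number of queries needed to draw a batch of level $j$. Put $F=t+k+1$ and $A=d(d+1)^g+g$. The procedure $\mathrm{Choose}$ makes at most $L^8(d+1)^g\le k^w$ recursive calls. Hence
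$$Q_{j+1}+g\le F\,(Q_j+g)+A+k^w\max_{i<j-w}Q_i ,$$
where an empty maximum is zero. Induction gives $Q_j+g\le A(3F)^j$. Now
$$J\ln(3F)=J(\kappa+\ln\kappa+O(1))=\frac L2\big(1+O(\log\kappa/\kappa)\big).$$
Both $A$ and the number of batches drawn by $\mathrm{Search}$ are polylogarithmic in $N$. ∎

The next lemma shows that the reward is a lower bound on the growth of the batches.

**Lemma 8.** *Let $\mu_j$ be the output of $\mathrm{Choose}_j(v)$. Then $\Phi_{j+1}(v)-\Phi_j(v)\ge\mathbb E\,r_j(v,\mu_j)$.*

*Proof.* Condition on $\mu_j$, on $a$, and on the endpoints $u_1,\dots,u_a$ of the moves made in line 4 of Algorithm 1. Let $s_0$ be the size of the copy of $X_{j,v}$, and let $s_1,\dots,s_a$ be the sizes of the other copies. Their total is at least $\frac1a\sum_{i=1}^a\max(s_0,as_i)$. The logarithm is concave and the maximum is convex. So the conditional expectation of the logarithm of the total is at least
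$$\frac1a\sum_{i=1}^a\max\big(\Phi_j(v),\ \ln a+\Phi_j(u_i)\big).$$
Since $\ln a\le\kappa$, we have $\max(0,\ln a+z)\ge\ln a+\psi(z)$ for every real $z$. Apply this with $z=\Phi_j(u_i)-\Phi_j(v)$ and remove the conditioning. Given $\mu_j$, the moves are independent of $a$, and $\mathbb E\ln a$ equals $\kappa$ times the passing probability. ∎

**Lemma 9.** *For every vertex $v$ and every plan $\mu$, we have $\Phi_J(v)\ge\sum_{j<J}r_j(v,\mu)-J/2$.*

*Proof.* We always have $0\le\ln|X_{i,u}|\le J\ln(k+1)\le L$. Consider one call of $\mathrm{Choose}_j(v)$. By Hoeffding's inequality, each $\Phi_i(u)$ is estimated within $1/(4L)$, and each passing probability within $1/(2\kappa L)$, except with probability $e^{-\Omega(L^2)}$. There are $e^{o(L)}$ estimates. So with probability at least $1-1/L$, all the rewards are estimated within $1/L$.

On this event, for every plan, the exponent in Algorithm 2 differs from that in Fact 4 by at most $\theta(1+2\kappa w)$. The second term accounts for the at most $w$ omitted levels. The law of $\mu_j$ is therefore within total variation distance $O(\theta\kappa w+1/L)$ of $p_j$.

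Sum Lemma 8 over $j$, and use $\Phi_0=0$ and Fact 4. We obtain
$$\Phi_J(v)\ge\sum_{j<J}r_j(v,\mu)-\frac{\ln M}\theta-O(\theta\kappa^2wJ+\kappa).$$
The error terms are $L^{7/8+o(1)}$, whereas $J=L^{1-o(1)}$. ∎

We now come to the main step. Its conclusion holds for all edge weights simultaneously.

**Proposition 10.** *Let $W$ be the set of vertices from which $\mathrm{Search}$ finds a negative cycle with probability less than $1/2$. For all nonnegative weights of total at most $1$ on the edges of $G[W]$, some coloring of $G[W]$ violates weight at most $\epsilon$.*

*Proof.* Suppose not. Apply Lemma 3 to $G[W]$ to obtain $U\subseteq W$, $P$ and $\pi$.

Fix $j<J$ and put $B=4^j$. For $v\in U$, let $Y_v$ be the batch obtained by taking $g$ steps of $P$ from $v$ and continuing with a batch of level $j$ from the endpoint. It is $B$-thin. Let $\nu_v^\pm=\mathbb EY_v^\pm$ and $\nu_v=\nu_v^++\nu_v^-$.

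*Walks of opposite signs rarely collide.* We claim that
$$\langle\nu_v^+,\nu_v^-\rangle\le B^2/k^3\qquad\text{for all }v\in U. \tag{2}$$
For independent copies $Y,Y'$ of $Y_v$, Lemma 5 gives $\mathbb E\langle Y^+,Y'^-\rangle^2\le\mathbb E\langle Y,Y'\rangle^2\le B^4$. If (2) failed, the second moment inequality would give $\mathbb P[\langle Y^+,Y'^-\rangle>0]\ge k^{-6}$.

The edges seen by $\mathrm{Search}(v)$ contain $2k^6$ independent copies of $Y_v$. Indeed, draw the walks of $P$ in the analysis, and extend the $i$th walk by the $i$th batch of level $j$ drawn at its endpoint. So $\mathrm{Search}(v)$ would succeed with probability at least $1-1/e$, contrary to $v\in W$.

*The chain spreads the batches out.* Let $f(u)=\mathbb E[X_{j,u}^+-X_{j,u}^-]\in\mathbb R^V$. Then $\|f(u)\|\le B$ and $\nu_v^+-\nu_v^-=(P_\sigma^gf)(v)$. Applying Lemma 3 to each coordinate gives
$$\mathbb E_{v\sim\pi}\|\nu_v^+-\nu_v^-\|^2\le(1-\epsilon^2/16)^{2g}B^2\le B^2/k^3 .$$
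Since $\|\nu_v\|^2=\|\nu_v^+-\nu_v^-\|^2+4\langle\nu_v^+,\nu_v^-\rangle$, inequality (2) yields $\mathbb E_{v\sim\pi}\|\nu_v\|^2\le5B^2/k^3$.

*The chain supplies a good plan.* Draw $v\sim\pi$, and let the plan $\mu^*$ consist of $k^3$ independent $g$-step walks of $P$ from $v$. Let $\nu^*$ be the mean of $Y_{j,v,\mu^*}$ given $v$ and $\mu^*$. Given $v$, it is an average of $k^3$ independent vectors with mean $\nu_v$ and norm at most $B$. Hence $\mathbb E\|\nu^*\|^2\le6B^2/k^3$.

By Markov's inequality, $\|\nu^*\|\le B/k$ with probability at least $1-6/k$. The test therefore passes with probability at least $1-7/k$.

The second term of the reward has mean zero. This is because $\psi$ is odd and, by reversibility, the two ends of a stationary walk of $P$ are exchangeable. We conclude that
$$\mathbb E\,r_j(v,\mu^*)\ge\kappa(1-7/k)\ge\kappa-1/2 .$$

*The batches become too large.* The law of $(v,\mu^*)$ does not depend on $j$. Averaging Lemma 9 over this pair gives $\mathbb E_{v\sim\pi}\Phi_J(v)\ge J(\kappa-1)$. By Lemma 7, $J(\kappa-1-\ln4)\le L/2$. This contradicts $J(\kappa-3)\ge L/2$. ∎

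*Proof of Theorem 1.* Use $\mathrm{Search}$ with parameter $\epsilon/2$. Draw $O(1/\epsilon)$ samples, and run $\mathrm{Search}$ from each sample and each of its neighbors. Reject if a negative cycle is found. The error is one-sided, and Lemma 7 gives the query bound.

Suppose that every coloring violates weight more than $\epsilon$. By Proposition 10, the edges with an endpoint outside $W$ have weight more than $\epsilon/2$. The weight of a set of edges is at most the $D$-mass of their endpoints. So with probability more than $\epsilon/2$, a sample or one of its neighbors lies outside $W$. Each sample thus leads to rejection with probability at least $\epsilon/4$. ∎

The proof applies to arbitrary signs, so we can use the random-sign reduction of [CGR+14, Gol19b]. We give an analysis of it whose loss does not depend on $N$.

**Corollary 11.** *For fixed $\epsilon$ and $d$, cycle-freeness can be tested in the VDF model with one-sided error, using $O(1)$ samples and $N^{1/2+o(1)}$ queries.*

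*Proof.* Let $G$ be $\epsilon$-far from cycle-free, and give its edges independent uniform signs. Let $F$ be the set of edges violated by an optimal coloring, and put $p_e=\mathbb P[e\in F]$. Let $z_\tau$ be the dimension of the cycle space of $E_\tau=\{e:c(e)>\tau\}$. By Kruskal's algorithm, the weight outside a maximum spanning forest is $\int_0^\infty z_\tau\,d\tau$.

The set $F\cap E_\tau$ determines the signs of all cycles in $E_\tau$, and these have entropy $z_\tau$ bits. The binary entropy of $p$ is at most $2\sqrt p$. Hence $z_\tau\le\sum_{e\in E_\tau}2\sqrt{p_e}$. Integrating and using Cauchy–Schwarz,
$$\epsilon<2\sum_ec(e)\sqrt{p_e}\le2\sqrt{\mathbb E\,c(F)} .$$
Since $c(F)\le 1$, we have $c(F)>\epsilon^2/8$ with probability at least $\epsilon^2/8$. Run the signed tester with parameter $\epsilon^2/8$ for $O(\epsilon^{-2})$ independent choices of signs. It rejects only after finding a cycle. ∎

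## 4 Testing in terms of the effective support size

### 4.1 The upper bound.

*Proof of Theorem 2, part 1.* We may assume that $n$ is large. Put
$$\alpha=\frac{\epsilon}{800\ln(d+1)},\qquad\rho=2\Big\lceil\frac{40\alpha\ln n}{\epsilon}\Big\rceil,$$
so that $(d+1)^\rho=O(n^{0.1})$. Draw $s=\lceil n^{1-\alpha}\rceil$ samples, and call them landmarks. Let $G_1$ be the subgraph induced by the vertices within distance $\rho+1$ of a landmark. The tester performs two checks, and rejects if either finds an odd cycle.

1. It explores the balls of radius $\rho$ around $O(1/\epsilon)$ new samples.
2. It runs the tester of Theorem 1 on $G_1$, with parameter $\epsilon/2$ and success probability $0.9$. Samples outside $G_1$ are ignored.

The graph $G_1$ has $O(n^{1.1})$ vertices, and deciding membership in it takes $O(n^{0.1})$ queries. The checks thus cost $n^{0.65+o(1)}$, and the total complexity is $O(n^{1-\alpha})$.

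Suppose that $G$ is $\epsilon$-far from bipartite. Call a vertex $v$ *light* if $D(v)<\epsilon/(10n)$, and *heavy* otherwise. The light vertices have mass at most $\epsilon/5$. Call $v$ *exposed* if its ball $B(v,\rho)$ contains an odd cycle. We may assume that the exposed vertices have mass at most $\epsilon/10$, since otherwise the first check rejects with probability $0.9$.

Call $v$ *remote* if $B(v,\rho)$ contains no landmark. There are at most $10n/\epsilon$ heavy vertices. By a union bound, with probability $1-o(1)$ every heavy remote vertex satisfies
$$D(B(v,\rho))\le\frac{2\ln n}{s}\le n^{2\alpha}D(v). \tag{3}$$

Assume (3). As long as the remaining graph has a heavy, remote, unexposed vertex $v$, consider the balls $B_r$ around $v$ in the remaining graph. We have $(1+\epsilon/10)^{\rho/2}\ge n^{2\alpha}$. So (3) gives an odd $r<\rho$ with $D(B_{r+1})\le(1+\epsilon/10)D(B_{r-1})$. The edges leaving $B_r$ have weight at most
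$$D(B_{r+1}\setminus B_{r-1})\le\frac{\epsilon}{10}D(B_r).$$
Remove $B_r$, which induces a bipartite graph. All these removals together cut weight at most $\epsilon/10$.

At the end, both endpoints of any remaining edge outside $G_1$ are remote, and hence light or exposed. Such edges have weight at most $3\epsilon/10$. It follows that every coloring of $G_1$ violates weight more than $\epsilon/2$. The proof of Theorem 1 applies to these restricted weights, so the second check rejects with probability $0.9$. ∎

### 4.2 The lower bound.

*Proof of Theorem 2, part 2.* Let
$$m=\lfloor1/(20000\epsilon)\rfloor,\qquad \ell=100m,\qquad q=\lfloor n^{1-2/m}\rfloor.$$
We show that $q$ samples and $q$ queries do not suffice.

*The construction.* Erdős and Sachs [ES63] showed that there are cubic graphs of girth at least $\gamma$ on $O(2^\gamma)$ vertices. Let $H_0$ be a disjoint union of such graphs with $\gamma=\lceil\frac12\log_2n\rceil$. Let $H$ be obtained by replacing each edge of $H_0$ with a path of $\ell$ edges, which we call a *segment*. Choose the number of copies so that $h=|V(H)|$ lies in $[n/6,n/3]$.

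Give each vertex of $H$ three ports, numbered uniformly at random. A vertex of degree two then has one free port. Add $n^2/10+O(1)$ new vertices with three free ports each, and match all free ports uniformly at random. This gives a cubic multigraph $\Gamma$, whose vertices we name at random.

As in [GR02], we choose the signs in one of two ways. In the YES case, $\sigma(uv)=\chi(u)\chi(v)$ for a uniformly random coloring $\chi$. In the NO case, the signs are independent and uniform.

To obtain $G$, replace each positive edge of $\Gamma$ by a path with four edges, and each negative edge by a path with three edges. Give the new vertices random names and port numbers. The graph $G$ is simple and has at most $n^2$ vertices. Let $D$ be uniform on the $3h\le n$ neighbors in $G$ of the vertices of $H$.

In the YES case, $G$ is bipartite. In the NO case, the segments have independent uniform signs. Let $e_0=|E(H_0)|$. The graph $H_0$ has $2^{2e_0/3}$ colorings, and each violates at most $e_0/20$ of these signs with probability at most $2^{-0.7e_0}$. So with probability $1-o(1)$, making $G$ bipartite requires cutting more than $e_0/20$ segments. Every edge of $G$ on a segment has weight at least $1/(9h)$, and $h\le\ell e_0$. The distance is therefore at least $1/(180\ell)>\epsilon$.

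A tester for $G$ can be simulated with $q$ uniform samples from $V(H)$ and $q$ queries to $\Gamma$, where a query reveals the neighbor, the arrival port and the sign. While the queried edges form a forest, their signs are independent and uniform in both cases. It thus suffices to show that these queries reveal a cycle with probability $o(1)$ in the NO case.

*The samples form small clusters.* Draw all the samples at the start, and put $R=\lceil4\log_2n\rceil$. Let $K$ initially consist of the sampled vertices, with no edges. Whenever $H$ has a path of at most $2R$ edges that joins two components of $K$ and has no interior vertex in $K$, add it to $K$. Then $K$ is a forest whose leaves are samples. A component with $i$ sampled vertices has at most $2R(i-1)$ edges.

Suppose that some component acquires more than $m$ sampled vertices. The first such component has at most $2m$ of them. It uses at most $4Rm/\ell$ whole segments and at most $2m$ partial ones. Hence it lies in a connected union of at most $b=R/25+2m$ segments.

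There are $O(n\,9^b)=O(n^2)$ such unions, since each is traced by a walk of length at most $2b$ in $H_0$. Each has $O(\log n)$ vertices, so it receives more than $m$ samples with probability
$$O\big((q\log n/n)^{m+1}\big)=o(n^{-2}).$$
With probability $1-o(1)$, every component of $K$ therefore has at most $m$ sampled vertices. The girth of $H$ exceeds $2Rm$, so we obtain the following property.

$(*)$ No nonempty path or cycle of at most $2R$ edges of $E(H)\setminus E(K)$ begins and ends in $K$.

*The tester gets lost outside the clusters.* Reveal the random matching as it is queried. A query to a free port leads to $H$, or to a vertex seen before, with probability $O((h+q)/n^2)=O(1/n)$. Up to an error of $O(q/n)=o(1)$, we may thus replace $\Gamma$ by the graph $\Gamma_\infty$ in which each free port of $H$ leads to its own infinite binary tree.

Condition on samples for which $(*)$ holds, and on the port numbers at the vertices of $K$. Let $K_\infty$ be the forest obtained by attaching an infinite binary tree, with random port numbers, at every port of $K$ not used by an edge of $K$.

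Map $K_\infty$ to $\Gamma_\infty$ as follows. The map is the identity on $K$ and its ports. At every other vertex, an independent fair coin matches its two onward edges with the two onward edges of its image. Call a vertex of $K_\infty$ *lucky* if it has distance $R$ from $K$ and its whole path from $K$ is mapped into $H$.

A non-backtracking path that leaves $H$ in $\Gamma_\infty$ never returns. Together with $(*)$, this shows that the map is injective on the explored vertices as long as none of them is lucky. Until then, the exploration of $\Gamma_\infty$ can be coupled to equal the exploration of the forest $K_\infty$.

The exploration of $K_\infty$ is independent of the coins. At each vertex of degree two in $H$, the image of a given path stays in $H$ with probability $1/2$. No two vertices of degree three in $H$ are adjacent. So a given vertex is lucky with probability at most $2^{-\lfloor(R-1)/2\rfloor}=O(n^{-2})$. A union bound over the $q$ queries shows that the tester sees a cycle with probability $o(1)$.

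The two cases therefore cannot be distinguished with constant advantage. Since $2/m=O(\epsilon)$, the theorem follows. ∎
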